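\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\IP}{\{\mathbf{I-P}\}}
\newcommand{\Lx}{\widetilde{L}^{2}_{\xi}}
\newcommand{\Lxn}{\widetilde{L}^{2}_{\xi,\nu}}
\newcommand{\Lt}[1]{\widetilde{L}^{#1}_{t}}
\newcommand{\Bs}[2]{(\dot{B}^{#1}_{2,#2})}

\begin{document}

\title[The Boltzmann equation in homogeneous critical spaces: a short proof]
{A short proof of global existence and decay for the Boltzmann equation in
homogeneous critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
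We give a short proof of the theorems of Liu, Shou and Xu on the 3D cutoff
Boltzmann equation with hard potentials: a small perturbation of the Maxwellian
in $\widetilde L^2_\xi(\dot B^{1/2}_{2,1})\cap\widetilde L^2_\xi(\dot B^{3/2}_{2,1})$
generates a unique global solution, which decays at the optimal rates if the low
frequencies of the data lie in $\widetilde L^2_\xi(\dot B^{\sigma_0}_{2,\infty})$,
$-3/2\le\sigma_0<1/2$. The macroscopic dissipation is obtained from a Fourier
transform in time and one test function, without moment equations or Lyapunov
functionals. Existence and decay then both follow from one scalar convolution
inequality in the frequency variable. The argument also extends the enhanced
decay of the microscopic part from regularity indices $\sigma\le1/2$ to
$\sigma\le3/2$.
\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation governs the density $F(t,x,\xi)\ge0$ of the particles of
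a rarefied gas that have position $x\in\R^3$ and velocity $\xi\in\R^3$ at time
$t$ (see \cite{CIP,Glassey}). Its Cauchy problem reads
\begin{equation}\label{eq:B}
\partial_tF+\xi\cdot\nabla_xF=\mathcal Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where
\[
\mathcal Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B(\xi-\xi_*,\omega)
\,(F'_*G'-F_*G)\,d\omega\,d\xi_* .
\]
Stars and primes indicate evaluation at $\xi_*$,
$\xi'=\xi-((\xi-\xi_*)\cdot\omega)\omega$ and
$\xi_*'=\xi_*+((\xi-\xi_*)\cdot\omega)\omega$. We treat hard potentials with
angular cutoff:
\[
B=|\xi-\xi_*|^\gamma B_0(\cos\theta),\qquad 0\le\gamma\le1,\qquad
0\le B_0(\cos\theta)\le C|\cos\theta|,
\]
where $\theta$ is the angle between $\omega$ and $\xi-\xi_*$, and $B_0$ is not
almost everywhere zero. Since $\pm\omega$ give the same collision, we may take
$B_0$ even.

Global solutions near a Maxwellian go back to Ukai \cite{Ukai}, who used spectral
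analysis; for the energy method, see Guo \cite{Guo03,Guo04}. Duan, Liu and Xu
\cite{DLX} lowered the spatial regularity to the critical Besov space
$B^{3/2}_{2,1}$, and Morimoto and Sakamoto \cite{MS} did the same without
cutoff. Liu, Shou and Xu \cite{LSX} then removed the $L^2_x$ assumption by
working in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. They also proved optimal
decay rates under a low-frequency condition of the kind used by Guo and Wang
\cite{GW} and by Sohinger and Strain \cite{SS}. Their proof builds dyadic
Lyapunov functionals from the moment equations, as in Kawashima \cite{Kaw} and
Duan \cite{Duan}. It combines them with four trilinear estimates, a local theory
with continuation, and a time-weighted energy argument.

A parallel line of work estimates each Fourier mode uniformly in time before
integrating over frequencies. It was started on the torus by Duan, Liu, Sakamoto
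and Strain \cite{DLSS}, and carried to $\R^3$ by Duan, Sakamoto and Ueda
\cite{DSU}. Cao and Carrapatoso \cite{CC} turned it into a global contraction
argument, based on hypocoercive estimates with a microscopic source; see also
\cite{CGT}. The whole-space results of \cite{DSU,CC} concern the non-cutoff
equation. They require smallness in $L^1_k\cap L^p_k$ with $p>3/2$, where $k$ is
the frequency, and lose an arbitrarily small power in the decay rate. More
recently, Duan and Ni \cite{DN} treated hard spheres with an external force in
$\dot B^{1/2}_{2,\infty}\cap\dot H^N$, $N\ge3$, by semigroup and energy methods.

The purpose of this paper is to prove both theorems of \cite{LSX} by a much
shorter argument. From kinetic theory we use only the textbook properties of the
collision operator listed in Section \ref{sec:pre}.

\section{Main results}

Let $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and write $F=\mu+\sqrt\mu f$. Then
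\eqref{eq:B} becomes
\begin{equation}\label{eq:f}
\partial_tf+\xi\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
with $\Gamma(u,v)=\mu^{-1/2}\mathcal Q(\sqrt\mu u,\sqrt\mu v)$ and
$Lu=-\Gamma(\sqrt\mu,u)-\Gamma(u,\sqrt\mu)$. Let $\PP$ be the orthogonal
projection of $L^2_\xi$ onto
\[
\mathcal N=\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}\sqrt\mu .
\]
With the norms recalled in Section \ref{sec:pre}, the energy and the dissipation
of \cite{LSX} are
\begin{align*}
\mathcal E_t(f)&=\|f\|^\ell_{\Lt\infty\Lx\Bs{1/2}1}+\|f\|^h_{\Lt\infty\Lx\Bs{3/2}1},\\
\mathcal D_t(f)&=\|\PP f\|^\ell_{\Lt2\Lx\Bs{3/2}1}
+\|\IP f\|^\ell_{\Lt2\Lxn\Bs{1/2}1}+\|f\|^h_{\Lt2\Lxn\Bs{3/2}1}.
\end{align*}
By a \emph{global strong solution} we mean a distributional solution of
\eqref{eq:f} with $\mathcal E_t(f)+\mathcal D_t(f)<\infty$ for every $t$. All
terms of the equation are then locally integrable functions; see the end of
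Section \ref{sec:pre}.

\begin{theorem}\label{thm:1}
There are constants $\varepsilon_0,C>0$, depending only on the collision kernel,
with the following property. If $f_0\in\Lx\Bs{1/2}1\cap\Lx\Bs{3/2}1$ and
\[
\varepsilon\triangleq\|f_0\|^\ell_{\Lx\Bs{1/2}1}+\|f_0\|^h_{\Lx\Bs{3/2}1}\le\varepsilon_0,
\]
then \eqref{eq:f} has exactly one global strong solution $f$. It is continuous
in time with values in $\Lx\Bs{1/2}1\cap\Lx\Bs{3/2}1$, and
\begin{equation}\label{eq:ED}
\mathcal E_t(f)+\mathcal D_t(f)\le C\varepsilon\qquad\text{for all }t>0.
\end{equation}
If $\mu+\sqrt\mu f_0\ge0$, then $\mu+\sqrt\mu f\ge0$.
\end{theorem}

\begin{theorem}\label{thm:2}
In the setting of Theorem \ref{thm:1}, let $-3/2\le\sigma_0<1/2$ and suppose that
\[
\delta_0\triangleq\|f_0\|^\ell_{\Lx\Bs{\sigma_0}\infty}+\|f_0\|^h_{\Lx\Bs{3/2}1}<\infty .
\]
Then for every $\sigma\in(\sigma_0,3/2]$ and $t\ge0$,
\begin{align}
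\|f(t)\|_{\Lx\Bs\sigma1}&\le C\delta_0(1+t)^{-\frac12(\sigma-\sigma_0)},\label{eq:d1}\\
\|\IP f(t)\|_{\Lx\Bs\sigma1}&\le C\delta_0(1+t)^{-\frac12(\sigma-\sigma_0+1)},\label{eq:d2}
\end{align}
where $C$ depends only on $\sigma$, $\sigma_0$ and the collision kernel.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{LSX}; in particular, $\delta_0$ need not
be small. We gain two things at no extra cost. Uniqueness does not require the
competing solution to satisfy \eqref{eq:ED}, and \eqref{eq:d2}, stated in
\cite{LSX} for $\sigma\le1/2$, holds up to $\sigma=3/2$.
\end{remark}

Let us describe the proof and the origin of its ingredients. Put
$m(k)=\min\{1,|k|\}$. We attach to $f$ one scalar function $N(k)$, which
measures the energy and the dissipation of the mode $k$ over all times, and show
that
\begin{equation}\label{eq:master}
N(k)\le C\|\widehat f_0(k)\|_{L^2_\xi}+C\big(N*(N/m)\big)(k).
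\end{equation}
The Besov spaces enter only through the action of convolution on scalar
functions. The mode-by-mode norms and the contraction scheme are those of
\cite{DLSS,DSU,CC}, which together with \cite{LSX} are the works closest to
ours. Scalar majorants in frequency are familiar from the Navier--Stokes
equations \cite{LS}. Three further steps make the proof short.

First, the dissipation of $\PP f$ comes from free transport alone. After a
Fourier transform in time, the transport operator is multiplication by
$\tau+k\cdot\xi$, which is injective on the finite-dimensional space
$\mathcal N$. This is a form of the Shizuta--Kawashima condition \cite{SK}, and
we use it directly, with no compensating functional. The resulting unweighted
linear estimate is known \cite{Duan,CC}. The argument is in the spirit of
velocity averaging \cite{GLPS} and of space-time Poincar\'e inequalities
\cite{AAMN}.

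Second, we build into $N$ the weight $\exp\sqrt{1+\kappa m(k)^2t}$. It is
submultiplicative in $k$, so the nonlinear estimate does not see it, and the
decay rates can be read off from $N$. This adapts the Gevrey weights of Foias
and Temam \cite{FT} and Lemari\'e-Rieusset \cite{LR}, which were used to derive
decay for fluids in \cite{OT,CDX}. Here the weight is cut off at $|k|=1$, since
the equation does not regularize. For Theorem \ref{thm:1} alone, one may take
$\kappa=0$.

Third, uniqueness and positivity both follow from one Gr\"onwall argument for
the supremum in $x$, so no local existence theory is needed.

Section \ref{sec:pre} fixes the notation. Sections \ref{sec:lin} and
\ref{sec:bil} contain the linear and the bilinear estimates. Theorems
\ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:ex} and
\ref{sec:decay}.

\section{Preliminary}\label{sec:pre}

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on the collision
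kernel and on the regularity indices involved, and $A\sim B$ for
$A\lesssim B\lesssim A$. The Fourier transform in $x$ is
$\widehat u(k)=\int e^{-ik\cdot x}u\,dx$.

We have $\Gamma=\Gamma_+-\Gamma_-$ and $L=\nu-K$ with $K=K_2-K_1$, where
\begin{gather*}
\Gamma_+(u,v)=\iint B\sqrt{\mu_*}\,u'_*v'\,d\omega\,d\xi_*,\qquad
\Gamma_-(u,v)=\iint B\sqrt{\mu_*}\,u_*v\,d\omega\,d\xi_*,\\
\nu=\iint B\mu_*\,d\omega\,d\xi_*,\qquad K_1u=\Gamma_-(u,\sqrt\mu),\qquad
K_2u=\Gamma_+(\sqrt\mu,u)+\Gamma_+(u,\sqrt\mu).
\end{gather*}
Note that $\Gamma_\pm$, $K_1$ and $K_2$ have nonnegative kernels. Let $H$ be the
complex space $L^2(\R^3_\xi)$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Let $H_\nu$ and $H_{1/\nu}$ carry the norms
$\|u\|_\nu=\|\nu^{1/2}u\|$ and $\|u\|_{1/\nu}=\|\nu^{-1/2}u\|$. We abbreviate
$u^\perp=\IP u$, $L^p_TH=L^p(0,T;H)$ and $L^pH=L^p(\R_+;H)$.

The following facts are classical (see \cite{Grad,CIP,Glassey}).
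\begin{itemize}
\item[(i)] $\nu\sim(1+|\xi|)^\gamma$, and $K_1,K_2$ are bounded on $H$.
\item[(ii)] $L$ is symmetric with null space $\mathcal N$, and
$(Lu,u)\ge\lambda_0\|u^\perp\|_\nu^2$ on $H_\nu$ for some $\lambda_0>0$.
\item[(iii)] $\PP\Gamma(u,u)=0$.
\end{itemize}
Since $\mathcal N$ is a finite-dimensional space of Schwartz functions, $\PP$
acts on $H_{1/\nu}$, and $\|\PP u\|_\nu\lesssim\|\PP u\|$. By (i) and (ii),
$\|Lu\|_{1/\nu}\lesssim\|u^\perp\|_\nu$.

Let $\dot\Delta_q$, $q\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks
in $x$ (see \cite{BCD}). The Chemin--Lerner norms are
\[
\|u\|_{\Lx\Bs sr}=\big\|\{2^{qs}\|\dot\Delta_qu\|_{L^2_{\xi,x}}\}_q\big\|_{l^r},\qquad
\|f\|_{\Lt\varrho\Lx\Bs sr}=\big\|\{2^{qs}\|\dot\Delta_qf\|_{L^\varrho(0,t;L^2_{\xi,x})}\}_q\big\|_{l^r}.
\]
The subscript $\nu$ means that $f$ is replaced by $\sqrt\nu f$. The superscripts
$\ell$ and $h$ restrict $q$ to $q\le0$ and to $q\ge-1$. As usual, an element $u$
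of $\Lx\Bs{3/2}1$ is identified with the function $\sum_q\dot\Delta_qu$.

For a measurable function $a\ge0$ of $k\in\R^3$ and
$A_j=\{2^j\le|k|<2^{j+1}\}$, set
\[
[a]_{s,r}=\big\|\{2^{js}\|a\|_{L^2(A_j)}\}_{j\in\mathbb Z}\big\|_{l^r},\qquad
[a]_s=[a]_{s,1},\qquad \|a\|_X=[a]_{1/2}+[a]_{3/2}.
\]
The Cauchy--Schwarz inequality and $1/m\le1+1/|k|$ give
\begin{equation}\label{eq:X}
\|a\|_{L^1}\lesssim[a]_{3/2},\qquad [a/m]_{3/2}\lesssim\|a\|_X .
\end{equation}
By Plancherel's theorem, for $\varrho\in\{2,\infty\}$,
\begin{equation}\label{eq:Pl}
\|u\|_{\Lx\Bs sr}\sim\big[\,\|\widehat u(k)\|\,\big]_{s,r},\qquad
\|f\|_{\Lt\varrho\Lx\Bs s1}\lesssim\big[\,\|\widehat f(\cdot,k)\|_{L^\varrho_tH}\big]_s .
\end{equation}
In particular, $N_0(k)\triangleq\|\widehat f_0(k)\|$ satisfies
\begin{equation}\label{eq:N0}
\|N_0\|_X\lesssim\varepsilon,\qquad [N_0]_{\sigma_0,\infty}+[N_0]_{3/2}\lesssim\delta_0 .
\end{equation}

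Finally, put $\bar f(t,\xi)=\|f(t,\cdot,\xi)\|_{L^\infty_x}$. Bernstein's
inequality gives $\bar f\lesssim\sum_q2^{3q/2}\|\dot\Delta_qf\|_{L^2_x}$, so
\begin{equation}\label{eq:bar}
\|\bar f\|_{L^\infty_TH}\lesssim\mathcal E_T(f),\qquad
\|\bar f\|_{L^2_TH_\nu}\lesssim\mathcal D_T(f).
\end{equation}
For a strong solution, \eqref{eq:bar}, (i) and Lemma \ref{lem:G} below show that
$Lf$ and $\Gamma(f,f)$ are locally integrable. So is $\xi\cdot\nabla_xf$, because
$\dot B^{1/2}_{2,1}\hookrightarrow L^3$. Hence $t\mapsto f(t,x+t\xi,\xi)$ is
absolutely continuous for almost every $(x,\xi)$, and \eqref{eq:f} holds along
these lines.

\section{Linear analysis}\label{sec:lin}

Fix $k\ne0$ and write $m=m(k)$. We study
\begin{equation}\label{eq:lin}
\partial_tu+ik\cdot\xi\,u+Lu=g,\qquad u(0)=u_0\in H,
\end{equation}
where $g\in L^2_TH_{1/\nu}$ for every $T$. If $K$ is omitted, this is a scalar
ODE for each $\xi$, and $\partial_t|u|^2+\nu|u|^2\le\nu^{-1}|g|^2$. Its solution
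therefore belongs to $C([0,T];H)\cap L^2_TH_\nu$. Since $K$ is bounded, Picard
iteration gives a unique solution of \eqref{eq:lin} in the same class, depending
measurably on $k$ if the data do. It is absolutely continuous in $t$ for almost
every $\xi$, so energy identities can be computed for fixed $\xi$ and then
integrated.

The following lemma replaces the moment equations.

\begin{lemma}\label{lem:macro}
Let $v\in C([0,T];H)\cap L^2_TH_\nu$ satisfy
$\partial_tv+ik\cdot\xi\,v=r\in L^2_TH_{1/\nu}$. Then, uniformly in $k$ and $T$,
\[
m\|v\|_{L^2_TH_\nu}\lesssim\|v\|_{L^\infty_TH}+\|v^\perp\|_{L^2_TH_\nu}+\|r\|_{L^2_TH_{1/\nu}} .
\]
\end{lemma}

\begin{proof}
For $\tau\in\R$, put $A=\tau+k\cdot\xi$ and $\rho=|\tau|+|k|$. For
$p\in\mathcal N$ we have
\begin{equation}\label{eq:ell}
\|Ap\|\gtrsim\rho\|p\|,\qquad \|Ap\|_\nu\lesssim\rho\|p\|,\qquad \|A^2p\|\lesssim\rho^2\|p\| .
\end{equation}
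Indeed, by homogeneity it suffices to consider the compact set of $(\tau,k,p)$
with $\rho=\|p\|=1$. There the three left-hand sides are continuous, and the
first does not vanish because $A\ne0$ for almost every $\xi$.

Let $\widetilde v(\tau)=\int_0^Te^{-i\tau t}v\,dt$, and define $\widetilde r$ in
the same way. An integration by parts gives
\[
iA\widetilde v=R\triangleq\widetilde r+v(0)-e^{-i\tau T}v(T).
\]
Put $p=\PP\widetilde v$ and take the inner product with $Ap$. This yields
$\|Ap\|^2\le|(\widetilde v^\perp,A^2p)|+|(R,Ap)|$, and so, by \eqref{eq:ell},
\[
\|\PP\widetilde v\|\lesssim\|\widetilde v^\perp\|
+\rho^{-1}\big(\|\widetilde r\|_{1/\nu}+\|v\|_{L^\infty_TH}\big).
\]
Multiply by $m$ and take the $L^2_\tau$ norm. Since $m\le1$, $m\le\rho$ and
$\int_\R m^2\rho^{-2}\,d\tau=2m^2/|k|\le2$, Plancherel's theorem bounds
$m\|\PP v\|_{L^2_TH}$ as required. It remains to use
$\|v\|_\nu\lesssim\|\PP v\|+\|v^\perp\|_\nu$.
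\end{proof}

For $0<\kappa\le1$, define
\[
W(t,k)=\exp\sqrt{1+\kappa\,m(k)^2t},\qquad
N[u]=\|Wu\|_{L^\infty H}+\|Wu^\perp\|_{L^2H_\nu}+m\|Wu\|_{L^2H_\nu}.
\]

\begin{prop}\label{prop:lin}
If $\kappa$ is small enough and $\PP g=0$, the solution of \eqref{eq:lin}
satisfies, uniformly in $k$,
\begin{equation}\label{eq:N}
N[u]\lesssim\|u_0\|+\|Wg\|_{L^2H_{1/\nu}} .
\end{equation}
Moreover, there is $\lambda>0$, independent of $k$, such that
\begin{equation}\label{eq:micro}
\frac d{dt}\|u^\perp\|^2+4\lambda\|u^\perp\|^2\le C\big(|k|^2\|u\|^2+\|g\|_{1/\nu}^2\big).
\end{equation}
\end{prop}

\begin{proof}
The function $v=Wu$ solves
\[
\partial_tv+ik\cdot\xi\,v=Wg-Lv+\beta v,\qquad 0\le\beta\triangleq\partial_tW/W\le\kappa m^2 .
\]
Let $I$ be the right-hand side of \eqref{eq:N}. For $T<\infty$, consider the
finite quantities
\[
Y=\|v\|_{L^\infty_TH}+\|v^\perp\|_{L^2_TH_\nu},\qquad Z=m\|v\|_{L^2_TH_\nu}.
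\]
By (ii) and $\PP g=0$,
\[
\frac12\frac d{dt}\|v\|^2+\lambda_0\|v^\perp\|_\nu^2
\le\|Wg\|_{1/\nu}\|v^\perp\|_\nu+\kappa m^2\|v\|^2 ,
\]
so $Y\lesssim I+\sqrt\kappa Z$. Lemma \ref{lem:macro} gives
$Z\lesssim Y+I+\kappa Z$. The constants do not depend on $\kappa$, $k$ or $T$.
Hence $Y+Z\lesssim I$ for small $\kappa$, and \eqref{eq:N} follows as
$T\to\infty$.

Next, pairing \eqref{eq:lin} with $\PP u$ gives
$\frac12\frac d{dt}\|\PP u\|^2=-\operatorname{Re}(ik\cdot\xi\,u^\perp,\PP u)$.
Subtracting this from the energy identity for $u$, we find
\[
\frac12\frac d{dt}\|u^\perp\|^2+\lambda_0\|u^\perp\|_\nu^2
\le\|g\|_{1/\nu}\|u^\perp\|_\nu+C|k|\,\|u\|\,\|u^\perp\| ,
\]
and Young's inequality gives \eqref{eq:micro}.
\end{proof}

From now on $\kappa$ is fixed so that Proposition \ref{prop:lin} holds.

\section{Bilinear estimates in homogeneous Besov spaces}\label{sec:bil}

We treat the velocity and the frequency variables separately. Both estimates
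are classical, and we include their short proofs. The first is of the type
introduced in \cite{GPS}.

\begin{lemma}\label{lem:G}
For $u,v\in H_\nu$, we have
$\|\Gamma_\pm(u,v)\|_{1/\nu}\lesssim\|u\|\,\|v\|_\nu+\|u\|_\nu\|v\|$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$|\Gamma_+(u,v)|^2\le\nu\iint B|u'_*v'|^2\,d\omega\,d\xi_*$, and the same holds
for $\Gamma_-$ without the primes. The map $(\xi,\xi_*)\mapsto(\xi',\xi'_*)$
preserves $B\,d\xi\,d\xi_*$. In both cases, therefore,
\[
\|\Gamma_\pm(u,v)\|_{1/\nu}^2\le\iiint B|u_*|^2|v|^2\,d\omega\,d\xi_*\,d\xi ,
\]
and $B\lesssim\nu(\xi)+\nu(\xi_*)$.
\end{proof}

The second is the Fourier-side form of the product law in Besov spaces
\cite[Chapter 2]{BCD}.

\begin{lemma}\label{lem:conv}
For measurable $a,b\ge0$,
\begin{alignat}{2}
[a*b]_s&\le C_s[a]_s[b]_{3/2},&\qquad&-3/2<s\le3/2,\label{eq:c1}\\
[a*b]_{s,\infty}&\le C[a]_{s,\infty}[b]_{3/2},&&-3/2\le s\le1/2,\label{eq:c2}
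\end{alignat}
where the constant in \eqref{eq:c2} does not depend on $s$.
\end{lemma}

\begin{proof}
By the triangle inequality and a dyadic dilation, we may assume that $b$ is
supported in $A_0$ and $\|b\|_{L^2}=1$. The inequalities of Young and
Cauchy--Schwarz give
\[
\|(a\mathbf 1_{A_j})*b\|_{L^2(A_q)}\le C2^{\frac32\min\{q,j,0\}}\|a\|_{L^2(A_j)} .
\]
The left-hand side vanishes unless $|q-j|\le1$ or $q,j\le1$. So it suffices to
show that the matrix $M_{qj}=2^{(q-j)s+\frac32\min\{q,j,0\}}$, restricted to
these indices, is bounded on $l^1$, respectively on $l^\infty$. On the band
$|q-j|\le1$ its entries are at most $2^{3/2}$. Elsewhere,
\[
M_{qj}\le2^{-(j-q)(3/2+s)}\,2^{3j/2}\quad(q\le j\le1),\qquad
M_{qj}\le2^{-(q-j)(3/2-s)}\,2^{3q/2}\quad(j\le q\le1).
\]
Summing geometric series, we get $\sup_j\sum_qM_{qj}\le C_s$ for
$-3/2<s\le3/2$, and $\sup_q\sum_jM_{qj}\le C$ for $-3/2\le s\le1/2$.
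\end{proof}

\section{Global existence}\label{sec:ex}

\subsection{A comparison lemma}
The next lemma involves only the variables $t$ and $\xi$. It will give both
uniqueness and positivity. Put
\[
\Gamma^\sharp(u,v)=\Gamma_+(u,v)+\Gamma_+(v,u)+\Gamma_-(u,v)+\Gamma_-(v,u).
\]

\begin{lemma}\label{lem:comp}
There is $\varepsilon_1>0$ with the following property. Let
$a,z\in L^\infty_TH\cap L^2_TH_\nu$ be nonnegative, with
$\|a\|_{L^\infty_TH}\le\varepsilon_1$ and
\begin{equation}\label{eq:comp}
z(t)\le y(t)\triangleq\int_0^te^{-\nu(t-s)}\big\{(K_1+K_2)z+\Gamma^\sharp(a+z,z)\big\}(s)\,ds
\end{equation}
almost everywhere. Then $z=0$.
\end{lemma}

\begin{proof}
By (i) and Lemma \ref{lem:G}, the term in braces lies in $L^2_TH_{1/\nu}$. As at
the beginning of Section \ref{sec:lin}, it follows that
$y\in C([0,T];H)\cap L^2_TH_\nu$. Since $0\le z\le y$, we have
$\partial_ty+\nu y\le(K_1+K_2)y+\Gamma^\sharp(a+y,y)$. Multiplying by $y$ and
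using Lemma \ref{lem:G} again,
\[
\frac12\frac d{dt}\|y\|^2+\|y\|_\nu^2\le C\|y\|^2+C\|a\|\,\|y\|_\nu^2
+C\big(\|a\|_\nu+\|y\|_\nu\big)\|y\|\,\|y\|_\nu .
\]
If $C\varepsilon_1\le1/2$, Young's inequality gives
$\frac d{dt}\|y\|^2\lesssim(1+\|a\|_\nu^2+\|y\|_\nu^2)\|y\|^2$. The coefficient
is integrable and $y(0)=0$, so $y=0$ by Gr\"onwall's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\

\emph{Step 1: Existence.}
Write $N_f(k)=N[\widehat f(\cdot,k)]$. Let $\mathcal Y$ be the Banach space of
real functions $f$ such that $\widehat f(\cdot,k)\in C([0,\infty);H)$ for almost
every $k$ and $\|f\|_{\mathcal Y}\triangleq\|N_f\|_X<\infty$.

Let $f,g\in\mathcal Y$. By \eqref{eq:X}, $\widehat f$ and $\widehat g$ are
integrable in $k$ with values in $L^\infty H\cap L^2H_\nu$, and
\begin{equation}\label{eq:hat}
\widehat{\Gamma(f,g)}(t,k)=(2\pi)^{-3}\int_{\R^3}
\Gamma\big(\widehat f(t,k-\eta),\widehat g(t,\eta)\big)\,d\eta .
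\end{equation}
Since $m(k)\le m(k-\eta)+m(\eta)$, we have $W(t,k)\le W(t,k-\eta)W(t,\eta)$.
We apply Lemma \ref{lem:G} and Minkowski's inequality to \eqref{eq:hat}, placing
one factor in $L^\infty H$ and the other in $L^2H_\nu$. The result is
\begin{equation}\label{eq:bil}
\big\|W\widehat{\Gamma(f,g)}(\cdot,k)\big\|_{L^2H_{1/\nu}}
\lesssim\big(N_f*(N_g/m)+N_g*(N_f/m)\big)(k).
\end{equation}

Solving \eqref{eq:lin} for each $k$, we define two functions. The first, $f_L$,
has data $f_0$ and no source. The second, $\mathcal B(f,g)$, has zero data and
source $\frac12(\Gamma(f,g)+\Gamma(g,f))$, which is annihilated by $\PP$ by (iii)
and polarization. Proposition \ref{prop:lin} and \eqref{eq:bil} give
\begin{equation}\label{eq:pt}
N_{f_L}\lesssim N_0,\qquad N_{\mathcal B(f,g)}\lesssim N_f*(N_g/m)+N_g*(N_f/m).
\end{equation}
By \eqref{eq:N0}, \eqref{eq:X} and \eqref{eq:c1} with $s=1/2$ and $s=3/2$,
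\[
\|f_L\|_{\mathcal Y}\le C_1\varepsilon,\qquad
\|\mathcal B(f,g)\|_{\mathcal Y}\le C_1\|f\|_{\mathcal Y}\|g\|_{\mathcal Y}.
\]
If $4C_1^2\varepsilon_0<1$, the map $f\mapsto f_L+\mathcal B(f,f)$ is thus a
contraction of the closed ball of radius $2C_1\varepsilon$ in $\mathcal Y$. Its
fixed point $f$ solves \eqref{eq:f}. Since $W\ge1$, \eqref{eq:Pl} and
\eqref{eq:X} yield
\[
\mathcal E_t(f)+\mathcal D_t(f)\lesssim\|N_f\|_X+[N_f/m]_{3/2}\lesssim\varepsilon ,
\]
which is \eqref{eq:ED}. Continuity in time follows by dominated convergence in
$k$, because $\|\widehat f(t,k)\|\le N_f(k)$. By \eqref{eq:bar}, we may decrease
$\varepsilon_0$ so that $\|\bar f\|_{L^\infty H}\le\varepsilon_1$.

\smallskip
\emph{Step 2: Uniqueness.}
Let $f+h$ be another strong solution with the same data, and put
$D=\partial_t+\xi\cdot\nabla_x$. Then $h|_{t=0}=0$ and
\[
(D+\nu)h=Kh+\Gamma(f,h)+\Gamma(h,f)+\Gamma(h,h).
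\]
The right-hand side is at most
$(K_1+K_2)\bar h+\Gamma^\sharp(\bar f+\bar h,\bar h)$ in absolute value.
Integrating along characteristics and taking the supremum in $x$, we obtain
\eqref{eq:comp} with $a=\bar f$ and $z=\bar h$. By \eqref{eq:bar}, Lemma
\ref{lem:comp} applies on every interval $[0,T]$, so $h=0$.

\smallskip
\emph{Step 3: Positivity.}
The function $G=\sqrt\mu+f$ solves $DG=\Gamma(G,G)$, that is,
\[
(D+\nu)G=\Gamma_+(G,G)-\Gamma_-(f,G).
\]
Its negative part $w=\max\{-G,0\}$ satisfies $0\le w\le|f|$, and $w|_{t=0}=0$ if
$F_0\ge0$. We have $-G'_*G'\le|G'_*|w'+w'_*|G'|$ and $|G|\le\sqrt\mu+|f|$. The
chain rule along characteristics therefore gives
\[
(D+\nu)w=-\mathbf 1_{\{G<0\}}\Gamma_+(G,G)-\Gamma_-(f,w)
\le K_2\bar w+\Gamma^\sharp(\bar f,\bar w).
\]
Thus \eqref{eq:comp} holds with $a=\bar f$ and $z=\bar w\le\bar f$. Hence $w=0$,
and $F=\sqrt\mu\,G\ge0$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:2}}\label{sec:decay}

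Let $f$ be the solution constructed above and $N=N_f$. By the definition of $N$,
\begin{equation}\label{eq:nt}
\|\widehat f(t,k)\|\le n_t(k)\triangleq N(k)/W(t,k).
\end{equation}
We first control $N$ at low frequencies and then read off the rates.

\subsection{The low-frequency regularity of the majorant}
Since $f=f_L+\mathcal B(f,f)$, \eqref{eq:pt} gives \eqref{eq:master}, which we
write as
\[
N\le C_2N_0+\mathcal TN,\qquad \mathcal Ta\triangleq C_2\,a*(N/m).
\]
The linear operator $\mathcal T$ preserves order, and
$[N/m]_{3/2}\lesssim\varepsilon_0$. We decrease $\varepsilon_0$ one last time,
independently of $\sigma_0$. By Lemma \ref{lem:conv}, $\mathcal T$ then has norm
at most $1/2$ for both $[\cdot]_{3/2}$ and $[\cdot]_{\sigma_0,\infty}$.
Iterating,
\[
N\le C_2\sum_{i<J}\mathcal T^iN_0+\mathcal T^JN\qquad\text{for every }J\ge1 .
\]
The last term tends to zero in $[\cdot]_{3/2}$, hence in $L^1$. So
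$N\le C_2\sum_{i\ge0}\mathcal T^iN_0$ almost everywhere, and \eqref{eq:N0} gives
\begin{equation}\label{eq:low}
[N]_{\sigma_0,\infty}+[N]_{3/2}\lesssim\delta_0 .
\end{equation}

\subsection{The decay rates}
Put $\Lambda=\sqrt{\kappa(1+t)}$, so that $W(t,k)\ge e^{m(k)\Lambda}$. For
$s<\sigma\le3/2$ and $\alpha\in\{0,1\}$,
\[
[m^\alpha n_t]_\sigma\lesssim[N]_{s,\infty}\sum_{j<0}2^{j(\sigma+\alpha-s)}e^{-2^j\Lambda}
+e^{-\Lambda}[N]_{3/2}
\lesssim\big([N]_{s,\infty}+[N]_{3/2}\big)(1+t)^{-\frac12(\sigma+\alpha-s)} .
\]
We use this first with $s=\sigma_0$ and \eqref{eq:low}, and then with $s=1/2$,
$\sigma=3/2$ and $\|N\|_X\lesssim\varepsilon_0$:
\begin{equation}\label{eq:rates}
[m^\alpha n_t]_\sigma\lesssim\delta_0(1+t)^{-\frac12(\sigma+\alpha-\sigma_0)},\qquad
[n_t]_{3/2}\lesssim(1+t)^{-\frac12}.
\end{equation}
By \eqref{eq:Pl} and \eqref{eq:nt}, the case $\alpha=0$ is \eqref{eq:d1}.

For the microscopic part, fix $t$ and put $\phi(\tau)=e^{-\lambda(t-\tau)}$ for
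$0\le\tau\le t$. Since $W(t,k)\le e^{\sqrt{t-\tau}}\,W(\tau,k)$,
\[
\phi(\tau)\le\psi(t-\tau)\frac{W(\tau,k)}{W(t,k)},\qquad
\psi(r)\triangleq e^{\sqrt r-\lambda r}\in L^\infty(\R_+)\cap L^2(\R_+).
\]
As $\|\widehat f\|_\nu\lesssim\|\widehat f\|+\|\widehat f^\perp\|_\nu$, the first
two terms in the definition of $N$ give
\begin{equation}\label{eq:phi}
\|\phi\widehat f(\cdot,k)\|_{L^\infty_tH}+\|\phi\widehat f(\cdot,k)\|_{L^2_tH_\nu}\lesssim n_t(k).
\end{equation}
Now integrate \eqref{eq:micro}, and estimate the source as in \eqref{eq:bil},
with one factor $\phi$ on each argument of $\Gamma$. By \eqref{eq:phi},
\begin{align*}
\|\widehat f^\perp(t,k)\|&\lesssim\phi(0)^2N_0(k)+|k|\,\|\phi^2\widehat f(\cdot,k)\|_{L^2_tH}
+\big\|\phi^2\widehat{\Gamma(f,f)}(\cdot,k)\big\|_{L^2_tH_{1/\nu}}\\
&\lesssim e^{-\lambda t}n_t(k)+|k|\,n_t(k)+(n_t*n_t)(k).
\end{align*}
Here $|k|$ may be replaced by $m(k)$, because for $|k|\ge1$ we can use
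\eqref{eq:nt} instead. Since $-3/2\le\sigma_0<\sigma\le3/2$, it follows from
\eqref{eq:Pl}, \eqref{eq:c1} and \eqref{eq:rates} that
\[
\|\IP f(t)\|_{\Lx\Bs\sigma1}\lesssim e^{-\lambda t}[n_t]_\sigma+[mn_t]_\sigma+[n_t]_\sigma[n_t]_{3/2}
\lesssim\delta_0(1+t)^{-\frac12(\sigma-\sigma_0+1)} .
\]
This is \eqref{eq:d2}. \hfill$\Box$

\end{document}
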